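\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Least Total Curvature of Knotted Surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor showed that a knotted curve never attains the infimum of total
curvature in its isotopy class. Does the same hold for knotted $2$-spheres
in $\R^4$? We prove that it does. In particular, a smooth $2$-sphere of
total absolute curvature at most $6$ is unknotted, and the constant is
sharp. More generally, we determine the total curvatures of all orientable
surfaces in $\R^4$ which are {\em isotopy tight}, that is, which attain the
infimum in their class. In genus $g\geq1$ the values are exactly $2g-2+4k$,
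where $1\leq k\leq g$. In the final section we show that, when the genus is
left free, every group of an orientable surface in $\R^4$ is the group of an
isotopy tight one.
\end{abstract}

\maketitle

\section{Introduction: Total Curvature in an Isotopy Class}\label{intro}

F\'ary \cite{Fa} and Milnor \cite{M} proved that a knotted curve in $\R^3$
has total curvature at least $4\pi$. Milnor went further. He wrote the total
curvature as an average, over all directions, of the number of critical
points of a linear function on the curve. The infimum in a knot type is then
$2\pi$ times the least possible number of maxima. A curve attaining the
infimum would have this least number in almost every direction at once, and
he showed that no nontrivial knot can do so. This is why the
F\'ary--Milnor inequality is strict.

Our purpose is to decide when the corresponding infimum is attained by a
surface in $\R^4$. Surfaces will be smooth, closed and embedded, and
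connected unless we say otherwise. Isotopies are smooth.

\vspace{2mm}
\centerline{\bf Total Curvature of Surfaces}
\vspace{2mm}

For a surface $M\subset\R^4$ and a vector $e$, let $h_e$ be the restriction
to $M$ of the {\em height function} $\langle e,\cdot\rangle$. Write $c(e)$
for the number of its critical points. The {\em total absolute curvature} of
Chern and Lashof \cite{CL} is
\begin{equation}\label{tau}
\tau(M)=\frac1{{\rm vol}(S^3)}\int_{S^3}c(e)\,de .
\end{equation}
For a surface in a hyperplane, this is $\frac1{2\pi}\int_M|K|\,dA$. A Morse
function with $k$ local maxima and $k'$ local minima has
\begin{equation}\label{count}
2(k+k')-\chi(M)
\end{equation}
critical points. Hence $\tau(M)\geq4-\chi(M)$, and $M$ is called {\em tight}
when equality holds. A tight sphere is a convex surface in a hyperplane
\cite{CL}. The following notion is due to Kuiper and Meeks \cite{KM1}.

\begin{defi}
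Let $\tau[M]$ be the infimum of $\tau(M')$ over all surfaces $M'$ isotopic
to $M$. We call $M$ {\em isotopy tight} if $\tau(M)=\tau[M]$.
\end{defi}

\vspace{2mm}
\centerline{\bf Knotted Surfaces}
\vspace{2mm}

For surfaces in $\R^3$, Kuiper and Meeks found that the analogue of Milnor's
theorem depends on the genus. There are knotted isotopy tight surfaces of
every genus $g\geq3$ \cite{KM1}, but no knotted torus is isotopy tight
\cite{KM2}.

In $\R^4$, where spheres can be knotted, lower bounds come from the
{\em group} $\pi_1(\R^4\setminus M)$. Sunday \cite{Su} estimated the total
curvature of a knotted sphere by the least number $r$ of generators of this
group, and Wintgen \cite{W} proved that
\begin{equation}\label{wintgen}
\tau(M)\geq4r-\chi(M).
\end{equation}
Scharlemann \cite{Sc} showed that a sphere on which some height function has
only four critical points is unknotted. It follows that $\tau(M)\geq6$ for
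every knotted sphere. Each of these bounds is obtained one direction at a
time, and so does not say whether equality can occur. To our knowledge this
question has remained open, even for spheres.

We shall show that a knotted sphere is never isotopy tight (Corollary
\ref{sphere}). This is a case of an upper bound on the total curvature of an
isotopy tight surface in terms of its genus (Theorem \ref{bound}). For
orientable surfaces, all values allowed by the bound occur, with equality in
\eqref{wintgen} (Theorem \ref{values}). On the other hand, isotopy tightness
places no restriction on the group (Theorem \ref{groups}).

The proof of the bound runs as follows. On an isotopy tight surface, the
local maxima of $h_e$ stay a definite distance from being cancelled. Each of
them can therefore be followed over the whole sphere of directions, and it
sweeps out a subset of $M$ which we call a {\em crown}. The crowns are
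disjoint. If there is more than one, each carries a copy of the complete
graph $K_5$, in a weak sense, and so uses up some of the genus. The method of
top-sets and the two-piece property comes from the work of Kuiper and
Banchoff on tight surfaces (see \cite{K}), and Kuiper and Meeks brought it to
the study of isotopy tightness. The use of complete graphs to bound the
dimension spanned by a tight surface is due to Banchoff \cite{B}. We shall
prove the versions that we need.

\section{Some Morse Theory}\label{morse}

By Sard's theorem, the directions $e\in S^3$ for which $h_e$ is a Morse
function form an open set of full measure. On this set $c(e)$ is locally
constant. We call $e$ {\em generic} if, in addition, the critical values of
$h_e$ are distinct. Generic directions are dense. Indeed, a nondegenerate
critical value is locally a smooth function of $e\in\R^4$ whose gradient is
the critical point, so two critical values cannot agree on an open set.

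Let $\nu(M)$ be the least number of critical points of a Morse height
function on a surface isotopic to $M$. We begin with a well-known fact.

\begin{lem}\label{stretch}
We have $\tau[M]=\nu(M)$. The surface $M$ is isotopy tight if and only if
every Morse height function on $M$ has exactly $\nu(M)$ critical points.
\end{lem}

\begin{proof}
By \eqref{tau}, $\tau[M]\geq\nu(M)$. Let $M'$ be isotopic to $M$, with a
Morse height function $h_{e_0}$ having $\nu(M)$ critical points. Let $L_t$
stretch $\R^4$ by the factor $t$ along $e_0$. Then $\tau(L_tM')$ is the
average of the function $c$ of $M'$ with respect to a probability measure on
$S^3$, of density $t^{-1}|L_t^{-1}e|^{-4}$. As $t\to\infty$, this density
tends to zero uniformly outside any neighborhood of $\pm e_0$. Since $c$ is
integrable and equals $\nu(M)$ near $\pm e_0$, we obtain
$\tau(L_tM')\to\nu(M)$. The second assertion follows from \eqref{tau} and the
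local constancy of $c$.
\end{proof}

Where a surface is nearly horizontal, any small change in its height
function can be produced by an isotopy.

\begin{lem}\label{vertical}
There is $\rho>0$, depending only on $M$, with the following property. Let
$e\in S^3$, and let $\varphi:M\to[-\rho,\rho]$ be smooth, with support in
$\{|\nabla h_e|<\frac12\}$. Then the maps $p\mapsto p+s\varphi(p)e$,
$0\leq s\leq1$, are embeddings of $M$.
\end{lem}

\begin{proof}
By compactness, we may choose $\rho$ so that, for distinct $p,q\in M$ with
$|p-q|\leq2\rho$, the unit vector along $p-q$ has a projection to $T_pM$ of
length greater than $\frac12$. Suppose two distinct points $p,q$ have the
same image. One of them, say $p$, lies in the support of $\varphi$. The
chord $p-q$ is parallel to $e$ and has length at most $2\rho$, so
$|\nabla h_e(p)|>\frac12$, a contradiction. The maps are immersions because
$e$ is not tangent to $M$ on the support of $\varphi$.
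\end{proof}

We shall use Morse's cancellation theorem in the following local form
\cite{L}. Let $h$ be a Morse function on a surface, with a gradient-like
vector field. Suppose that one ascending orbit from a saddle $s$ ends at a
local maximum $p$, and that the other rises above the level $h(p)$. Let
$\alpha$ be the arc formed by these two orbits, with the second cut off just
above that level. Then $h$ may be changed in an arbitrarily small
neighborhood $U$ of $\alpha$ so that it has no critical points in $U$.

\begin{pro}\label{gap}
{\bf (Separation of Maxima)}
Let $M$ be isotopy tight. There is $\delta>0$ such that, for every generic
$e$ and every local maximum $p$ of $h_e$, the component $P(p)$ of
$\{h_e>h_e(p)-\delta\}$ containing $p$ contains no other local maximum.
\end{pro}

\begin{proof}
Let $\Lambda$ bound the second fundamental form of $M$. Then $|\nabla h_e|$
is $\Lambda$-Lipschitz along $M$ for every $e\in S^3$. Take
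$\delta=\min\{\rho,1/(32\Lambda)\}$, and suppose that the conclusion fails
for $h=h_e$ and $p$.

Choose a gradient-like vector field with no orbit joining two saddles, and
making an angle less than $\pi/3$ with $\nabla h$ wherever
$|\nabla h|\geq\frac14$. The local maxima in $P(p)$, together with the
ascending orbits from the saddles in $P(p)$, form a connected graph. Hence
there is a saddle $s$ with $h(s)>h(p)-\delta$ whose ascending orbits end at
$p$ and at a different maximum $q$. Exchanging $p$ and $q$ if necessary, we
have
$$h(s)<h(p)<h(q),\qquad h(p)<h(s)+\delta .$$
Thus the cancellation theorem applies, with an arc $\alpha$ on which
$h(s)\leq h<h(s)+\delta$.

We claim that $|\nabla h|<\frac12$ on $\alpha$. Otherwise $\alpha$ contains
an ascending subarc along which $|\nabla h|\geq\frac14$, and along which
$|\nabla h|$ goes from $\frac14$ to $\frac12$. Its length is at least
$1/(4\Lambda)$, and $h$ grows along it at a rate at least $\frac18$. So $h$
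increases by at least $1/(32\Lambda)\geq\delta$, which is impossible.

We may therefore choose the neighborhood $U$ so that on $\overline U$ we have
$|\nabla h|<\frac12$, the oscillation of $h$ is less than $\delta$, and the
only critical points are $s$ and $p$. Let $h'$ be the modified function. It
has no critical point in $U$, so its values there lie between the extreme
values of $h$ on $\partial U$. Hence $|h'-h|<\delta\leq\rho$. Lemma
\ref{vertical}, with $\varphi=h'-h$, gives a surface isotopic to $M$ whose
height function is $h'$. It has $\nu(M)-2$ critical points by Lemma
\ref{stretch}, a contradiction.
\end{proof}

\section{Summits and Crowns}\label{crowns}

Throughout this section we {\bf assume} that $M$ is isotopy tight. In order
to follow the local maxima through all directions, we must allow them to
degenerate.

\begin{defi}
A {\em summit} of $h_e$ is a connected component $T$ of a level set
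$\{h_e=t\}$, such that $h_e\leq t$ in a neighborhood of $T$.
\end{defi}

For generic $e$, the summits are the local maxima. In general we shall use
two elementary facts.

(a) Let $V\subset M$ be open and nonempty, and suppose that the maximum of
$h_e$ over $\overline V$ is not attained on $\partial V$. Then each component
of the set where it is attained is a summit.

(b) A summit $T$ at level $t$ has arbitrarily small neighborhoods $V$ with
$h_e\leq t$ on $V$ and $h_e<t$ on $\partial V$. This is because a component
of a compact set is the intersection of the relatively open and closed
subsets containing it. In particular, $T$ is a component of $\{h_e\geq t\}$.

\begin{pro}\label{sheets}
There is an integer $k\geq1$ such that $h_e$ has exactly $k$ summits for
every $e\in S^3$. They may be numbered $T_1(e),\dots,T_k(e)$ so that the
following holds. Each point of $S^3$ has a neighborhood $O$ for which there
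are disjoint open sets $P_1,\dots,P_k\subset M$ such that, for $e\in O$, the
summit $T_i(e)$ lies in $P_i$ and is the set where $h_e$ attains its maximum
over $\overline{P_i}$.
\end{pro}

\begin{proof}
Choose $\eta>0$ so that $|h_e-h_{e'}|<\delta/2$ on $M$ whenever
$|e-e'|<\eta$. Let $e_0$ be generic, with local maxima $p_1,\dots,p_m$, and
write $P_j=P(p_j)$. Two components of superlevel sets are either nested or
disjoint, so the $P_j$ are disjoint by Proposition \ref{gap}. On
$\partial P_j$ we have $h_{e_0}=h_{e_0}(p_j)-\delta$. By (a), if
$|e-e_0|<\eta$, then each $P_j$ contains a summit of $h_e$.

If $e$ is generic too, we may exchange the roles of $e$ and $e_0$, and we see
that the two directions have equally many maxima. Since generic directions
are dense and $S^3$ is connected, this number is a constant $k$.

No $h_e$ has $k+1$ summits. For by (b) they would have disjoint neighborhoods
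as in (a), and a nearby generic direction would have $k+1$ local maxima. So
for $|e-e_0|<\eta$ there is exactly one summit in each $P_j$, and there are
no others. By (a), it is the whole set where $h_e$ attains its maximum over
$\overline{P_j}$.

This set depends upper semicontinuously on $e$: any neighborhood of it
contains the corresponding set for all nearby directions. It follows that
the numberings obtained from two choices of $e_0$ differ by a locally
constant permutation. The pairs $(e,T)$, with $T$ a summit of $h_e$, thus
form a $k$-sheeted covering of $S^3$. As $S^3$ is simply connected, the
covering is trivial.
\end{proof}

The local minima of $h_e$ are the local maxima of $h_{-e}$. So by
\eqref{count},
\begin{equation}\label{tauk}
\tau(M)=4k-\chi(M).
\end{equation}

\begin{defi}
The $i$th {\em crown} of $M$ is the set
$C_i=\bigcup_{e\in S^3}T_i(e)$.
\end{defi}

Each $T_i(e)$ is compact and connected, and is upper semicontinuous in $e$.
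Hence $C_i$ is compact and connected.

\begin{lem}\label{support}
The maximum of $h_e$ over $C_i$ is attained at every point of $T_i(e)$.
\end{lem}

\begin{proof}
Let $u(e)$ be the value of $h_e$ on $T_i(e)$, and extend $u$ to a positively
homogeneous function of degree one on $\R^4$. By Proposition \ref{sheets},
away from the origin $u$ is locally of the form
$\max\{\langle e,p\rangle:p\in\overline{P_i}\}$. It is therefore convex on
every line that misses the origin and, by continuity, convex on $\R^4$. If
$p\in T_i(e')$, then $\langle\cdot,p\rangle\leq u$ near $e'$, with equality
at $e'$. By convexity the inequality holds everywhere. Thus $h_e\leq u(e)$
on $C_i$.
\end{proof}

Recall that a compact set has the {\em two-piece property} if its
intersection with every closed half-space is connected or empty.

\begin{lem}\label{tppsummit}
Every summit has the two-piece property.
\end{lem}

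\begin{proof}
Let $T=T_i(e)$ lie at level $t$. Suppose that $T\cap\{h_v\geq b\}$ is the
disjoint union of two nonempty compact sets $A_1$ and $A_2$. Choose open
neighborhoods $V_1,V_2$ of them with disjoint closures contained in $P_i$.

The function $h_e+\varepsilon h_v$ is at least $t+\varepsilon b$ on $A_m$,
for $m=1,2$ and $\varepsilon>0$. At the points of $\partial V_m$ where
$h_v<b$, it is less than $t+\varepsilon b$. The remaining points of
$\partial V_m$ form a compact subset of $P_i\setminus T$, on which $h_e<t$.
So for small $\varepsilon$ the function is less than $t+\varepsilon b$ on all
of $\partial V_m$. By (a), $h_{e+\varepsilon v}$ has a summit in $V_1$ and
another in $V_2$. But it has only one summit in $P_i$.
\end{proof}

\begin{pro}\label{tpp}
The crowns have the two-piece property and are pairwise disjoint. If
$k\geq2$, then no crown lies in a hyperplane.
\end{pro}

\begin{proof}
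We first show that $C_i\cap\{h_e\geq t\}$ is {\bf connected}. We may assume
that $t$ exceeds the minimum of $h_e$ on $C_i$. Let $p\in C_i$ satisfy
$h_e(p)\geq t$, and choose $e'$ with $p\in T_i(e')$. By Lemma \ref{support},
$e'\neq-e$. For $0\leq s\leq1$, let $e_s$ be the unit vector along
$(1-s)e'+se$. If $s>0$ and $q\in T_i(e_s)$, then Lemma \ref{support} gives
$$h_{e_s}(q)\geq h_{e_s}(p)\qquad\hbox{and}\qquad h_{e'}(q)\leq h_{e'}(p),$$
so that $h_e(q)\geq h_e(p)\geq t$. The sets $T_i(e_s)\cap\{h_e\geq t\}$ are
therefore nonempty. They are connected by Lemma \ref{tppsummit}, and they are
upper semicontinuous in $s$. Their union is a connected subset of
$C_i\cap\{h_e\geq t\}$ which contains both $p$ and $T_i(e)$. As $p$ was
arbitrary, the two-piece property follows.

To see that the crowns are {\bf disjoint}, suppose $p\in C_i\cap T_j(e)$, and
put $t=h_e(p)$. The connected set $C_i\cap\{h_e\geq t\}$ contains $p$ and
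$T_i(e)$. By (b) it lies in $T_j(e)$. Hence $i=j$.

Finally, suppose that $C_i$ lies in a {\bf hyperplane}
$\langle e,\cdot\rangle=t$. Then $T_i(e)$ and $T_i(-e)$ are components of
$\{h_e=t\}$, and both lie in the connected subset $C_i$. So they coincide.
Near this component we have both $h_e\leq t$ and $h_e\geq t$. It is therefore
open as well as closed, and is all of $M$. Thus $h_e$ has only one summit,
and $k=1$.
\end{proof}

\section{Isotopy of Spheres and Surfaces of Low Genus}\label{lowgenus}

A polytope of dimension four contains a subdivision of $K_5$ in its edges.
We need a substitute for this fact which applies to an arbitrary compact set
with the two-piece property.

\begin{lem}\label{kfive}
Let $C\subset\R^4$ be a compact set with the two-piece property, not
contained in a hyperplane. Then there are points $v_1,\dots,v_5\in C$, and
compact connected sets $E_{ij}\subset C$ containing $v_i$ and $v_j$, such
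that $E_{ij}\cap E_{lm}=\emptyset$ whenever $i,j,l,m$ are distinct.
\end{lem}

\begin{proof}
We shall take an inscribed simplex of largest volume, after a projective
transformation. For $\xi$ in a small ball about $0\in\R^4$, the function
$\ell(v)=1+\langle\xi,v\rangle$ is positive on $C$. Put
$\hat v=(v,1)/\ell(v)\in\R^5$, and
$$F(\xi)=\max_{v_1,\dots,v_5\in C}\log|\det(\hat v_1,\dots,\hat v_5)| .$$
For each affinely independent $5$-tuple, the expression being maximized is a
constant minus $\sum\log\ell(v_i)$, and so is convex in $\xi$. Hence $F$ is a
finite convex function. Fix a point $\xi$ where it is differentiable. Every
maximizing $5$-tuple then satisfies
$$\sum_{i=1}^5\frac{v_i}{\ell(v_i)}=-\nabla F(\xi).$$
Since $v\mapsto v/\ell(v)$ is injective, two maximizing $5$-tuples cannot
differ in exactly one entry.

Fix a maximizing $5$-tuple, and write $\hat v=\sum\lambda_i(v)\hat v_i$. All
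the vectors $\hat v$ lie in one affine hyperplane missing the origin, so
$\sum\lambda_i=1$. By Cramer's rule and the preceding paragraph,
$|\lambda_n(v)|<1$ for $v\in C\setminus\{v_n\}$. In particular,
$\lambda_n>-1$ on $C$.

Let $E_{ij}=\{v\in C:\lambda_i(v)+\lambda_j(v)\geq1\}$. The functions
$\ell\lambda_i$ are affine, so $E_{ij}$ is the intersection of $C$ with a
closed half-space. It is therefore connected, and it contains $v_i$ and
$v_j$. At a point of $E_{ij}\cap E_{lm}$, the fifth coordinate would satisfy
$\lambda_n\leq-1$, which is impossible.
\end{proof}

By the {\em genus} of a nonorientable surface we mean its number of
cross-caps.

\begin{thm}\label{bound}
Let $M\subset\R^4$ be an isotopy tight surface of genus $g$, orientable or
not. Then $\tau(M)=4k-\chi(M)$ for an integer $k$ with
$$1\leq k\leq\max\{g,1\}.$$
\end{thm}

\begin{proof}
Let $k$ be the number of crowns. By \eqref{tauk}, we need only show that
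$k\leq g$ when $k\geq2$. By Proposition \ref{tpp}, the crowns have pairwise
disjoint neighborhoods $U_1,\dots,U_k$ in $M$, which we may take to be
compact connected surfaces with boundary. Also, Lemma \ref{kfive} applies to
each crown.

Fix one crown, with neighborhood $U$. Join $v_i$ to $v_j$ by a path in $U$
lying very close to $E_{ij}$. We obtain a continuous map $K_5\to U$ under
which any two edges without a common vertex have disjoint images. By van
Kampen's theorem \cite{vK}, there is no such map from $K_5$ to the plane.
Hence $U$ is not planar, and so it contains a punctured torus or a M\"obius
band.

Thus $M$ contains $k$ disjoint subsurfaces, each of which is a punctured
torus or a M\"obius band. If $M$ is orientable, they are all punctured tori.
In either case $k\leq g$.
\end{proof}

We now have Milnor's theorem for $2$-spheres.

\begin{cor}\label{sphere}
An isotopy tight $2$-sphere in $\R^4$ is a convex surface in a hyperplane.
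Consequently $\tau(M)>\tau[M]$ for every knotted $2$-sphere $M$.
\end{cor}

\begin{proof}
Theorem \ref{bound} gives $\tau(M)=2$, and the theorem of Chern and Lashof
applies.
\end{proof}

\begin{cor}\label{six}
A $2$-sphere $M\subset\R^4$ with $\tau(M)\leq6$ is unknotted. The constant
$6$ cannot be increased.
\end{cor}

\begin{proof}
The number $\nu(M)$ is even. If $M$ is knotted, then $\nu(M)>4$ by
Scharlemann's theorem \cite{Sc}. Lemma \ref{stretch} and Corollary
\ref{sphere} give $\tau(M)>\nu(M)\geq6$. The spun trefoil has a position with
two maxima, two saddles and two minima, so for it $\tau[M]=6$.
\end{proof}

\begin{cor}
Isotopy tight tori and projective planes in $\R^4$ are tight. No knotted
projective plane is isotopy tight.
\end{cor}

\begin{proof}
In both cases $g=1$, so $k=1$. A tight projective plane has a height function
with three critical points. Bleiler and Scharlemann \cite{BS} proved that
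such a projective plane is standard.
\end{proof}

\section{Knotted Surfaces which Attain the Infimum}\label{examples}

In this section all surfaces are oriented. We write $(x,u,v,w)$ for the
coordinates of $\R^4$.

\subsection{A criterion}
The group of a surface is generated by one meridian for each local maximum of
any Morse height function (see \cite{Fo}). The same is true of the local
minima. Together with \eqref{count}, this gives:

\begin{lem}\label{criterion}
Suppose that almost every height function on $M$ has exactly $k$ local maxima,
and that the group of $M$ cannot be generated by fewer than $k$ meridians.
Then $M$ is isotopy tight, and $\tau(M)=4k-\chi(M)$.
\end{lem}

\subsection{Straight handles}
By a {\em rounded} rectangle we mean a smooth convex curve which agrees with
the boundary of the rectangle except very near the corners. We write
$\widehat B$ for the disk bounded by a convex plane curve $B$. If $A$ and $B$
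are rounded rectangles in complementary coordinate planes, then $A\times B$
is a torus on which almost every height function has exactly one local
maximum. It contains flat rectangles, and it bounds the solid torus
$A\times\widehat B$.

We shall join such tori by the handles that Kuiper used to construct tight
surfaces of higher genus \cite{K}. Suppose that a surface, possibly
disconnected, contains flat disks about two points $p$ and $q$. Suppose that
the disks lie in distinct planes parallel to a plane $\Pi$, and that the open
segment $pq$ misses the surface. Let $\gamma$ be a small smooth convex curve
about the origin of $\Pi$. Remove two small disks about $p$ and $q$, and
insert the tube
$$p+s(q-p)+f(s)\gamma,\qquad 0\leq s\leq1 .$$
Here $f$ is positive, convex, and constant except near $s=0,1$, where it is
chosen so that the tube joins the two planes smoothly. We call this a
{\em straight handle}. It is compatible with the orientation when the two
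flat disks induce opposite orientations on $\Pi$.

The tube lies in a hyperplane, where it has Gauss curvature $K\leq0$. Neither
the tube nor the removed disks can contain a nondegenerate local maximum of a
height function. Hence {\em attaching a straight handle does not change the
number of local maxima of almost any height function.}

The effect on the group is standard (see \cite{HK}, \cite{Si}, \cite{Bo}).
Suppose that surfaces $F_1,\dots,F_k$ bound disjoint $3$-dimensional
handlebodies $S_1,\dots,S_k$ in $\R^4$. The group of their union is free on
meridians $a_1,\dots,a_k$. Consider an arc from $F_i$ to $F_j$, otherwise
disjoint from the surfaces and transverse to the handlebodies. Let $\omega$
be the word which records, in order, a letter $a_m^{\pm1}$ for each positive
or negative crossing of $S_m$. Attaching a thin handle along the arc,
compatibly with the orientations, adds the relation
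\begin{equation}\label{relation}
a_i=\omega\,a_j\,\omega^{-1}.
\end{equation}

\subsection{All values occur}

\begin{thm}\label{values}
For $g\geq1$, the total curvatures of the isotopy tight orientable surfaces
of genus $g$ in $\R^4$ are exactly the numbers
$$2g-2+4k,\qquad k=1,\dots,g .$$
Each is attained by a surface for which equality holds in Wintgen's
inequality \eqref{wintgen}. In particular, there are knotted isotopy tight
surfaces of every genus $g\geq2$.
\end{thm}

\begin{proof}
No other values occur, by Theorem \ref{bound}. Fix $k$ with $1\leq k\leq g$,
and let $\varepsilon=\frac14$. Consider the following rounded rectangles,
where $1\leq j\leq k-1$:
$$
\begin{array}{ll}
A_0:\ [0,2]\times[0,g+1]\ \hbox{ in }(x,u),\qquad&
B_0:\ [-\varepsilon,\varepsilon]\times[-\varepsilon,\varepsilon]
\ \hbox{ in }(v,w),\\[1mm]
A_j:\ [1,3]\times[-1,1]\ \hbox{ in }(x,v),&
B_j:\ [j-\varepsilon,j+\varepsilon]\times[-\varepsilon,\varepsilon]
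\ \hbox{ in }(u,w).
\end{array}
$$
For $0\leq j\leq k-1$, let $F_j=A_j\times B_j$ and
$S_j=A_j\times\widehat B_j$. These solid tori are disjoint. Indeed,
$S_1,\dots,S_{k-1}$ occupy disjoint ranges of $u$. A point of $S_0\cap S_j$
would have $|u-j|\leq\varepsilon$, which forces $x\in\{0,2\}$ on $A_0$, and
$|v|\leq\varepsilon$, which forces $x\in\{1,3\}$ on $A_j$.

For $1\leq j\leq k-1$, consider the segment from $(0,j,0,\varepsilon)\in F_0$
to $(3,j,0,-\varepsilon)\in F_j$. Near its endpoints, both tori are flat and
parallel to the $(u,v)$-plane. The segment crosses the interior of $S_j$ at
$x=1$, and then the interior of $S_0$ at $x=2$. Its interior meets the solid
tori nowhere else. Attach a thin straight handle along it, and orient $F_j$
compatibly.

For $k\leq j\leq g-1$, attach a straight handle to $F_0$ along the segment
from $(0,j,0,\varepsilon)$ to $(2,j,0,\varepsilon)$. Its ends lie over
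opposite sides of $A_0$, so it is compatible with the orientation. It crosses
no solid torus, and so adds only a trivial relation.

The result is a connected oriented surface $M$ of genus $g$, on which almost
every height function has exactly $k$ local maxima. By \eqref{relation}, its
group has generators $a_0,\dots,a_{k-1}$ and relations
$$a_0=\omega_j\,a_j\,\omega_j^{-1},\qquad \omega_j=a_j^{\pm1}a_0^{\pm1},
\qquad 1\leq j\leq k-1 .$$
For involutions, the $j$th relation says that $(a_0a_j)^3=1$, whatever the
signs.

Let $z_0=0$, and let $z_1,\dots,z_{k-1}$ be a basis of $(\Z/3)^{k-1}$.
Sending $a_j$ to the map $z\mapsto z_j-z$ defines a homomorphism onto the
group $D$ of all maps $z\mapsto b\pm z$, taken as the semidirect product
$(\Z/3)^{k-1}\rtimes\Z/2$. Any generating set of $D$ contains an element
outside the translation subgroup. We may use that element to replace the
other generators by translations, and these must then span $(\Z/3)^{k-1}$.
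So $D$ needs $k$ generators, and the group of $M$ has rank exactly $k$. Lemma
\ref{criterion} completes the proof.
\end{proof}

\subsection{All groups occur}

\begin{thm}\label{groups}
For every oriented surface $F\subset\R^4$, there is an isotopy tight oriented
surface $M\subset\R^4$ whose group is isomorphic to that of $F$, by an
isomorphism taking meridians to meridians.
\end{thm}

\begin{proof}
We first choose a {\bf presentation}. Let $G$ be the group of $F$, and let
$a_1,\dots,a_k$ be a smallest set of positively oriented meridians that
generates $G$. The group $G$ has a finite Wirtinger presentation \cite{Si}:
its generators $y_p$ are positively oriented meridians, and each relation
says that two conjugates of generators are equal. Adjoin each $a_i$ as a new
generator, defined as a conjugate of $y_1$. Each $y_p$ is conjugate to $a_1$
by a word in the $a_i$, and we use these expressions to eliminate the $y_p$.
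We obtain a finite presentation of $G$ on $a_1,\dots,a_k$ in which every
relation has the form \eqref{relation}. Since $G$ has abelianization $\Z$,
these relations link all $k$ generators together.

Next we choose the {\bf tori}. Let $A$ and $B$ be rounded copies of
$[-1,1]^2$ in the $(x,u)$-plane and the $(v,w)$-plane. For $1\leq m\leq k$,
let $F_m=m(A\times B)$, which bounds $S_m=m(A\times\widehat B)$. These solid
tori are disjoint. We shall enlarge them by thin straight handles of two
kinds.

A {\em rail} of $F_m$ is a straight handle along a segment
$$\{|x|\leq m,\ u=b,\ v=0,\ w=\pm m\},\qquad |b|<\tfrac12 .$$
It is a top or a bottom rail according to the sign of $w$. We take its
cross-section to be a small rounded square in the $(u,v)$-plane. A rail then
has two flat {\em faces} parallel to the $(x,v)$-plane, and they induce
opposite orientations on that plane. The top and bottom rails at the same
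position $b$ are translates of each other with opposite orientations, because
they lie over opposite sides of $B$.

A {\em gate} of $F_m$ at $u=b'$ consists of a top rail and a bottom rail at
the same position, each with a face at $u=b'$, together with a straight
handle joining these faces along the segment
$$\{x=v=0,\ u=b',\ |w|\leq m\}.$$
This handle is compatible with the orientation, and the solid cylinder that
it bounds lies in the hyperplane $u=b'$. By placing the rails to the left or
to the right of $b'$, we may give this cylinder either orientation.

Provided that different rails and gates occupy disjoint ranges of $u$, the
solid cylinders that they bound enlarge the $S_m$ to disjoint handlebodies.
Indeed, a rail of $F_m$ misses $S_l$ for $l<m$ because $|w|=m$ on it. It
misses $S_l$ for $l>m$ because $(x,u)$ stays inside the curve $lA$. On the
third handle of a gate, $(x,u)$ stays inside $A$.

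Finally we impose the {\bf relations}. Assign disjoint closed subintervals of
$(-\frac12,\frac12)$ to the relations. Let $a_i=\omega a_j\omega^{-1}$ be one
of them, with interval $[b_0,b_1]$. Give $F_i$ a top rail with a face at
$u=b_0$, and give $F_j$ a bottom rail with a face at $u=b_1$, choosing the
two faces to have opposite orientations. Let $\sigma$ be the segment from
$(0,b_0,0,i)$ to $(0,b_1,0,-j)$, and let $I$ be the range of $u$ on the part
of $\sigma$ where $|w|<\frac12$. For each letter $a_m^{\pm1}$ of $\omega$, in
order, place a gate of $F_m$ within the range $I$, oriented so that $\sigma$
crosses it with the required sign. The segment crosses the solid cylinder of
each of these gates once, transversally and on its axis. It misses their
rails, on which $|w|\geq1$, and its interior meets the handlebodies nowhere
else. Attach a straight handle along $\sigma$, much thinner than the gates.

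When this has been done for every relation, we have a connected oriented
surface $M$. By \eqref{relation} its group is $G$, with meridians
$a_1,\dots,a_k$. It was obtained from $k$ product tori by attaching straight
handles, so almost every height function has exactly $k$ local maxima. By the
choice of $k$ and Lemma \ref{criterion}, $M$ is isotopy tight.
\end{proof}

We have not decided whether Theorem \ref{bound} is sharp for nonorientable
surfaces. Nor have we shown that tight tori, whose group is necessarily
$\Z$, are smoothly unknotted. Finally, Sections \ref{morse} and \ref{crowns}
make little use of the dimension, but the proof of Theorem \ref{bound}
depends on the nonplanarity of $K_5$. It remains to determine whether a
knotted $n$-sphere in $\R^{n+2}$ can be isotopy tight when $n\geq3$.

\end{document}
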